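\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\terminology}[1]{{\bf #1}}

\begin{document}

\title[Lagrangian cycles on symplectic singularities]{Weyl group action on Lagrangian cycles and a Hodge index theorem for symplectic singularities}
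\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus act on a symplectic singularity with an isolated fixed point. We prove that the equivariant intersection number of any two invariant Lagrangian subvarieties is a constant, and that the attracting components for any chamber form a basis of all invariant Lagrangian cycles modulo numerical equivalence. For conical singularities we prove that the intersection form is definite. No symplectic resolution is required. It follows that the Weyl group of any reductive group of symmetries acts on this space by translating cycles, compatibly with equivariant multiplicities. For the affine Grassmannian we show that this is the action coming from Geometric Satake.
\end{abstract}

\maketitle

\section{Introduction}

Two well-known families of Weyl group representations have bases indexed by Lagrangian subvarieties. Springer representations have a basis of orbital varieties. By the work of Mirkovi\'c and Vilonen \cite{MV}, zero weight spaces have a basis of Mirkovi\'c-Vilonen (MV) cycles. In both cases the map sending a cycle to its equivariant multiplicity commutes with the Weyl group. For orbital varieties this is due, up to a twist by the sign character, to Joseph \cite{Joseph} and Hotta \cite{Hotta}. For MV cycles it was conjectured by Muthiah \cite{Muthiah}, who proved it for small representations in type A, and it was proved in general by Baumann, Kamnitzer, and Knutson \cite{BKK}.

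There is an obvious way to apply a Weyl group element $w$ to a torus-invariant cycle $Z$, which is to form the translate $wZ$. Equivariant multiplicities commute with this operation for trivial reasons. The trouble is that $wZ$ is usually not an orbital variety or an MV cycle. It is, however, still Lagrangian. We will show that this is all that matters: on any symplectic singularity with an isolated torus fixed point, the invariant Lagrangians span a finite-dimensional space with a canonical inner product, and the familiar cycles form one of its bases.

\subsubsection{Main theorems}
Let $X$ be an affine variety of dimension $2n$ with symplectic singularities. Let $T$ be a torus that acts on $X$, preserves the symplectic form $\omega$, and has a unique fixed point $o$. Write $K$ for the fraction field of $H^\bullet_T(\pt)$.

Each $T$-invariant Lagrangian subvariety $Z$ has a class $[Z]$ in the localized equivariant intersection cohomology of $X$ (see \S\ref{sec:class}). Thus $Z$ has an equivariant multiplicity $e^T_o(Z)\in K$, and two such subvarieties have an intersection number $([Z],[Z'])\in K$. \emph{A priori} the latter is a rational function of degree zero. Let $\cL(X)$ be the $\QQ$-span of all the classes $[Z]$. For a generic cocharacter $\sigma$ of $T$, let $X_\sigma$ be the set of points attracted to $o$.

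\begin{Theorem}[Theorems \ref{thm:rigidity} and \ref{thm:basis} in the main text]
\label{thm:intro-rigidity}
The intersection number of any two $T$-invariant Lagrangian subvarieties of $X$ is a rational number. The resulting form on $\cL(X)$ is non-degenerate. For every generic $\sigma$, the $n$-dimensional components of $X_\sigma$ form a basis of $\cL(X)$.
\end{Theorem}

So $\cL(X)$ is the space of invariant Lagrangian cycles modulo numerical equivalence. In particular, the equivariant multiplicity of \emph{every} invariant Lagrangian is a constant linear combination of those of the attracting components.

We call $X$ \terminology{homogeneous} if there is a $\GG_m$-action on $X$ that commutes with $T$ and scales $\omega$ by a non-trivial character. This is the case for nilpotent orbit closures (after normalization) and for slices in the affine Grassmannian.

\begin{Theorem}[Theorem \ref{thm:index} in the main text]
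\label{thm:intro-index}
If $X$ is homogeneous, then $(-1)^n(z,z)>0$ for every non-zero $z\in\cL(X)$.
\end{Theorem}

The cycles in this Hodge index theorem are not compact, and they may meet in any dimension.

\begin{Theorem}[Theorems \ref{thm:weyl} and \ref{thm:satake} in the main text]
\label{thm:intro-weyl}
Suppose that $T$ is a maximal torus of a reductive group acting on $(X,\omega)$. Then the Weyl group $W$ acts on $H_{2n}(X_\sigma)=\cL(X)$ by $w[Z]=[wZ]$, and the map $[Z]\mapsto e^T_o(Z)$ is $W$-equivariant. When $X$ is the big cell of a Schubert variety $\overline{\Gr^\lambda}$ in the affine Grassmannian, this is the action on weight zero MV cycles that comes from Geometric Satake.
\end{Theorem}

\subsection{Description of the proofs}

\subsubsection{Warmup with a vector space}
Let $X=\CC^{2n}$ with non-zero weights $\pm\alpha_1,\ldots,\pm\alpha_n$. In this case Theorem \ref{thm:intro-rigidity} says that the multidegree of an invariant Lagrangian is a constant multiple of $\alpha_1\cdots\alpha_n$. The constant is the Lagrangian residue of Maulik and Okounkov \cite[\S 3.4]{MO}. The space $\cL(X)$ is a line, and a coordinate Lagrangian has self-intersection $(-1)^n$. Being half-dimensional is not enough: for $n=2$, the plane with weights $\pm\alpha_1$ has self-intersection $\alpha_2^2/\alpha_1^2$.

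One can pass from this example to varieties that have a symplectic resolution with finitely many fixed points. Many of the varieties we care about have no symplectic resolution. In type $E_8$, for example, no non-trivial weight zero slice has one \cite[Theorem 2.9]{KWWY}.

\subsubsection{The singular case}
To prove that an intersection number is constant, we show that it has no pole along any character $\alpha$. We intersect the two Lagrangians with the fixed locus of $\ker\alpha$, and replace one by the attracting set of this intersection and the other by the repelling set. The new sets are still isotropic, so they support no intersection cohomology below the middle degree. Only non-negative powers of $\alpha$ can then occur.

For the Hodge index theorem we introduce the equivariant parameter $\hbar$ that scales $\omega$. The first derivative in $\hbar$ of an intersection number turns out to be an intersection number of \emph{compact} cycles on a Hamiltonian reduction of $X$, so its sign is controlled by Hodge theory. We then apply this to $X\times\CC^{2N}$. As $N$ grows, the derivative is dominated by $N$ times the number that we want.

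\subsubsection{A remark about existing work}
Muthiah's conjecture follows from Theorem \ref{thm:intro-weyl}, but as noted above it is already a theorem of \cite{BKK}, where the proof uses Duistermaat-Heckman measures and the Langlands dual group. The idea of seeing Weyl group operators in equivariant cohomology on the affine Grassmannian, and of computing them in rank one, is due to Braverman and Finkelberg \cite{BF} and to Ginzburg and Riche \cite{GR}.

Theorem \ref{thm:intro-rigidity} is modelled on the smooth case in \cite{MO}. The dimension count in Proposition \ref{prop:perverse} follows \cite{MV}; see \cite{Nakajima} for symplectic resolutions. Hyperbolic restrictions for different chambers have been compared for hypertoric varieties by Braden and Mautner \cite{BM}, and for symmetric quiver varieties by Cao, Okounkov, Zhou, and Zhou \cite{COZZ}. For compact cycles in a fiber of a semismall map, the Hodge index theorem is due to de Cataldo and Migliorini \cite{dCM}. To our knowledge, Theorems \ref{thm:intro-rigidity} and \ref{thm:intro-index} are the first results of this kind for arbitrary invariant Lagrangians on general symplectic singularities.

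\section{Notation and preliminaries}

All varieties are complex, and all sheaves and cohomology groups have rational coefficients. For a variety $Y$ we write $H_\bullet(Y)$ for Borel-Moore homology, $\DD_Y$ for the dualizing complex, and $\Irr_d(Y)$ for the set of irreducible components of dimension $d$.

\subsection{Symplectic singularities}
A normal irreducible variety $X$ has \terminology{symplectic singularities} if $X_\reg$ carries an algebraic symplectic form $\omega$ that extends to a regular $2$-form on a resolution \cite{Beauville}. We fix an affine such $X$ of dimension $2n$, with an action of a torus $T$ that preserves $\omega$ and satisfies $X^T=\{o\}$. This covers any isolated fixed point on a variety with symplectic singularities: take an invariant affine neighborhood, and remove the other fixed points by inverting an invariant function.

By Kaledin \cite[Theorem 2.3]{Kaledin}, $X$ is a finite union of symplectic leaves. The leaves are smooth, connected, locally closed, and $T$-invariant, and the open leaf is $X_\reg$. The Hamiltonian vector fields $\xi_f$, defined by $\iota_{\xi_f}\omega=df$, are tangent to each leaf and span its tangent spaces. They integrate locally to flows of analytic automorphisms of $X$.

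Let $A=\IC_X$, normalized so that $A|_{X_\reg}=\QQ[2n]$. The flows show that the stalks of $A$ are isomorphic along each leaf. So for every leaf $\Sigma\neq X_\reg$ we have
\begin{align}
\label{eq:stalks}
\cH^j(A)|_\Sigma=0\quad\text{for } j\geq-\dim\Sigma.
\end{align}

Symplectic singularities are rational \cite{Beauville}. By Kebekus and Schnell \cite[Theorem 1.11]{KS}, forms on the regular locus can be pulled back along \emph{any} morphism between complex spaces with rational singularities. This pullback respects composition, and it agrees with the usual one wherever that is defined. In particular, $f^*\omega$ is defined for any morphism $f:V\to X$ with $V$ smooth, even if the image of $f$ lies in the singular locus.

\subsection{Attracting sets}
\label{sec:attracting}
Let $\tau$ be a cocharacter of $T$, and let $F=X^\tau$. Define
\begin{align*}
X^\pm=\{x\in X\mid \lim_{t\to0}\tau(t)^{\pm1}x\text{ exists}\}.
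\end{align*}
These sets are closed because $X$ is affine, and $X^+\cap X^-=F$. Write $i_\pm:X^\pm\to X$ for the inclusions and $p_\pm:X^\pm\to F$ for the limit maps. The \terminology{hyperbolic restrictions} of $A$ are the $T$-equivariant complexes $B_\pm=(p_\pm)_*i_\pm^!A$. The contraction principle and Braden's theorem \cite{Braden} give, respectively,
\begin{align}
\label{eq:braden}
B_\pm\cong(i_\pm^!A)|_F\qquad\text{and}\qquad B_\pm\cong(p_\mp)_!\,i_\mp^*A.
\end{align}
A cocharacter $\sigma$ is \terminology{generic} if $X^\sigma=\{o\}$. In that case we write $X_\sigma$ for its attracting set.

\subsection{Equivariant intersection cohomology}
Let $S=H^\bullet_T(\pt)$, and let $K$ be its fraction field. We regard $S$ as a polynomial ring in which characters have degree one. For a closed invariant subset $Y\subseteq X$, write $H^k_Y(X,A)$ for cohomology with supports in $Y$ and $\sH^k_Y$ for its $T$-equivariant version. The self-duality pairing $A\otimes A\to\DD_X$ gives products
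\begin{align}
\label{eq:product}
\sH^k_Y\otimes\sH^l_{Y'}\to H^T_{-k-l}(Y\cap Y')
\end{align}
that are compatible with enlarging $Y$ and $Y'$.

\subsubsection{The localization theorem}
\label{sec:localization}
We use the following form of localization (see \cite[\S 6]{GKM}). Let $Y'\subseteq Y$ be closed invariant subsets, and suppose that a subtorus $T'\subseteq T$ has no fixed point in $Y\setminus Y'$. Then the kernel and cokernel of $\sH^\bullet_{Y'}\to\sH^\bullet_Y$ are killed by a product of characters that are non-trivial on $T'$. The same holds for Borel-Moore homology, and for restriction maps in cohomology.

In particular $K\otimes_SH^T_\bullet(X)=K\cdot[o]$. Write $\int c\in K$ for the coefficient of $[o]$ in a class $c$. If $c\in H^T_{2j}(X)$, then $\int c$ is homogeneous of degree $-j$, and its denominator is a product of characters. The integral of an odd class is zero. The \terminology{equivariant multiplicity} of an invariant subvariety $Z$ is $e^T_o(Z)=\int[Z]$ (see \cite[\S 4]{Brion}). A line of weight $\alpha$ has multiplicity $1/\alpha$.

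\subsubsection{The intersection form}
Let $M=K\otimes_S\sH^\bullet_X$. Then $M=K\otimes_S\sH^\bullet_Y$ for every closed invariant $Y$ containing $o$. Composing \eqref{eq:product} with $\int$ gives a $K$-bilinear form $(\cdot,\cdot)$ on $M$, which is symmetric on even classes.

This form is non-degenerate. Indeed, localization identifies $M$ with the localized equivariant cohomology of both the stalk and the costalk of $A$ at $o$. These two complexes are Verdier dual, so they correspond to dual perfect dg $S$-modules \cite{BL}, and their pairing becomes perfect over $K$.

The canonical map $\QQ_X[2n]\to A$ gives a class $1\in\sH^{-2n}_X$. Taking the product with $1$ is the canonical map from intersection cohomology to Borel-Moore homology. In particular $(1,1)=e^T_o(X)$.

\section{Isotropic subsets and hyperbolic restriction}

\subsection{Isotropic subsets}
Call a closed subset $Y\subseteq X$ \terminology{isotropic} if $f^*\omega=0$ for every morphism $f:V\to X$ with $V$ smooth and $f(V)\subseteq Y$. Closed subsets and finite unions of isotropic sets are isotropic. A \terminology{Lagrangian subvariety} is an irreducible closed subvariety $Z$ of dimension $n$ that meets $X_\reg$, such that $\omega$ vanishes on the smooth locus of $Z\cap X_\reg$.

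\begin{Lemma}
\label{lem:isotropic}
\leavevmode
\begin{enumerate}
\item Every Lagrangian subvariety is isotropic.
\item The pullback $\omega_\Sigma$ of $\omega$ to a leaf $\Sigma$ is non-degenerate. Hence $\dim(Y\cap\Sigma)\leq\frac12\dim\Sigma$ for every isotropic $Y$.
\item Let $\tau$ be a cocharacter, and let $f:V\to X^\pm$ be a morphism with $V$ smooth. Then $f^*\omega=(p_\pm f)^*\omega$. Hence $p_\pm^{-1}(C)$ is isotropic for every isotropic $C\subseteq F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\widetilde Z\to Z$ be a resolution. The pullback of $\omega$ to $\widetilde Z$ vanishes on a dense open set, so it is zero. Given $f:V\to Z$ with $V$ smooth and connected, choose a non-empty \'etale $V'\to V$ over which $f$ lifts to $\widetilde Z$. Then $f^*\omega$ vanishes on $V'$, and hence on $V$.

(2) Let $\varphi:\Delta\times U\to X$ be a local flow of $\xi_f$, where $\Delta$ is a disc with coordinate $t$. On the regular locus we have $\varphi^*\omega=\omega+dt\wedge df$. Pull this identity back to $\Delta\times(U\cap\Sigma)$, and contract with $\partial_t$ at $t=0$. The result is $\iota_{\xi_f}\omega_\Sigma=df|_\Sigma$. The forms $df|_\Sigma$ span the cotangent spaces of $\Sigma$, so $\omega_\Sigma$ is non-degenerate.

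(3) The map $(t,v)\mapsto\tau(t)^{\pm1}f(v)$ extends to a morphism $\mathbb A^1\times V\to X$. The pullback of $\omega$ has the form $\sum_{k\geq0}t^k\eta_k+\sum_{k\geq0}t^kdt\wedge\theta_k$, where $\eta_k$ and $\theta_k$ are forms on $V$. Since $\tau$ preserves $\omega$, this pullback is invariant under scaling $t$. So it equals $\eta_0$, and its restrictions to $t=1$ and $t=0$ agree.
\end{proof}

\subsection{The class of a Lagrangian}
\label{sec:class}

\begin{Proposition}
\label{prop:class}
Let $Y$ be an invariant isotropic subset. Then $H^k_Y(X,A)=0$ for $k<0$, and restriction to $X_\reg$ gives an isomorphism
\begin{align}
\label{eq:class}
H^0_Y(X,A)\overset{\sim}{\to}H_{2n}(Y\cap X_\reg)=H_{2n}(Y).
\end{align}
Moreover, $\sH^k_Y=0$ for $k<0$, and $\sH^0_Y=H^0_Y(X,A)$.
\end{Proposition}

\begin{proof}
The space $H^k_Y(X,A)$ is dual to $H^{-k}_c(Y,A)$. By \eqref{eq:stalks} and Lemma \ref{lem:isotropic}(2), we have $H^j_c(Y\cap\Sigma,A)=0$ for $j\geq0$ when $\Sigma\neq X_\reg$. For $\Sigma=X_\reg$ the same vanishing holds for $j>0$. The long exact sequences for the stratification by leaves now give the first claim, and they show that \eqref{eq:class} is injective. The equality in \eqref{eq:class} holds because $Y\setminus X_\reg$ has dimension less than $n$.

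Surjectivity is the lifting of algebraic cycles to intersection cohomology \cite{BBFGK}. Explicitly, let $\pi:\widetilde X\to X$ be a resolution that is an isomorphism over $X_\reg$. The decomposition theorem gives a map $\pi_*\QQ[2n]\to A$ that is the identity on $X_\reg$. Applying it to the class of the strict transform of $Z\in\Irr_n(Y)$ gives a preimage of the fundamental class of $Z$.

The last sentence follows from the Leray spectral sequence of the Borel construction.
\end{proof}

Every invariant Lagrangian subvariety $Z$ therefore has a canonical class in $\sH^0_Z$. We write $[Z]$ both for this class and for its image in $M$, and we define $\cL(X)\subseteq M$ to be the $\QQ$-span of these images. By construction,
\begin{align}
\label{eq:mult}
(1,[Z])=e^T_o(Z).
\end{align}
So $e^T_o$ is a well-defined linear map $\cL(X)\to K$.

\subsection{Hyperbolic restriction}
Fix a cocharacter $\tau$, and use the notation of \S\ref{sec:attracting}. For a closed invariant subset $C\subseteq F$, base change gives
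\begin{align}
\label{eq:basechange}
H^\bullet_C(F,B_\pm)=H^\bullet_{p_\pm^{-1}(C)}(X,A),
\end{align}
and the same holds equivariantly.

\begin{Proposition}
\label{prop:perverse}
The complexes $B_\pm$ are perverse. There is a $T$-equivariant morphism $B_+\otimes B_-\to\DD_F$ that induces the product $\sH^\bullet_{X^+}\otimes\sH^\bullet_{X^-}\to H^T_\bullet(F)$.
\end{Proposition}

\begin{proof}
Let $\Sigma$ be a leaf, and consider the fiber product $(X^+\cap\Sigma)\times_F(X^+\cap\Sigma)$. By Lemma \ref{lem:isotropic}(3), the two pullbacks of $\omega_\Sigma$ to any smooth subvariety of it agree. So the fiber product is isotropic in $\Sigma\times\Sigma$ for the non-degenerate form $(\omega_\Sigma,-\omega_\Sigma)$, and its dimension is at most $\dim\Sigma$. Setting $d_\Sigma(y)=\dim(p_+^{-1}(y)\cap\Sigma)$, we obtain
\begin{align*}
\dim\{y\in F\mid d_\Sigma(y)=d\}\leq\dim\Sigma-2d.
\end{align*}
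The degree $j$ stalk of $(p_+)_!i_+^*A$ at $y$ is $H^j_c(p_+^{-1}(y),A)$. By \eqref{eq:stalks}, it vanishes unless $j\leq2d_\Sigma(y)-\dim\Sigma$ for some $\Sigma$. So it is supported in dimension at most $-j$. Thus $(p_+)_!i_+^*A$ lies in perverse degrees $\leq0$, and its Verdier dual $B_+$ lies in perverse degrees $\geq0$. The same holds with the signs reversed. The second isomorphism in \eqref{eq:braden} now shows that $B_\pm$ is perverse.

The complex $(i_+)_*i_+^!A\otimes(i_-)_*i_-^!A$ is supported on $F$, where it equals $B_+\otimes B_-$ by the first isomorphism in \eqref{eq:braden}. The product is induced by its map to $A\otimes A\to\DD_X$. By adjunction, this map factors through $\DD_F$.
\end{proof}

\section{Rigidity of Lagrangian cycles}

\begin{Theorem}
\label{thm:rigidity}
For all invariant Lagrangian subvarieties $Z_+$ and $Z_-$ of $X$, we have $([Z_+],[Z_-])\in\QQ$.
\end{Theorem}

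\begin{proof}
The rational function $([Z_+],[Z_-])$ is homogeneous of degree zero, and its denominator is a product of characters. So it suffices to show that it has no pole along a given primitive character $\alpha$. Let $T'=\ker\alpha$. Choose a cocharacter $\tau$ of $T'$ whose fixed locus $F$ equals $X^{T'}$.

Set $C_\pm=Z_\pm\cap F$ and $Y_\pm=p_\pm^{-1}(C_\pm)$. These sets are isotropic by parts (1) and (3) of Lemma \ref{lem:isotropic}. The torus $T'$ has no fixed points in $Z_\pm\setminus C_\pm$. By \S\ref{sec:localization}, there is a product $u$ of characters not proportional to $\alpha$ such that $u[Z_\pm]$ comes from $\sH^\bullet_{C_\pm}$. Its image in $M$ therefore comes from $\sH^\bullet_{Y_\pm}$. Hence it is enough to prove that
\begin{align}
\label{eq:integral}
(\sH^\bullet_{Y_+},\sH^\bullet_{Y_-})\subseteq S.
\end{align}

Let $T_1=T/T'$, so that $H^\bullet_{T_1}(\pt)=\QQ[\alpha]$. The group $T'$ is connected and acts trivially on $F$. So pullback identifies $T_1$-equivariant perverse sheaves on $F$ with $T$-equivariant ones. By Proposition \ref{prop:perverse}, both $B_+$ and $B_-$ descend to $T_1$. Their pairing descends as well, since it amounts to a morphism of perverse sheaves from $B_+$ to the dual of $B_-$. The K\"unneth formula and \eqref{eq:basechange} give
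\begin{align*}
\sH^\bullet_{Y_\pm}=S\otimes_{\QQ[\alpha]}H^\bullet_{T_1,C_\pm}(F,B_\pm).
\end{align*}
Furthermore, the pairing in \eqref{eq:integral} is the $S$-linear extension of a pairing between the spaces $H^\bullet_{T_1,C_\pm}(F,B_\pm)$ with values in $\QQ[\alpha,\alpha^{-1}]$.

Because $Y_\pm$ is isotropic, Proposition \ref{prop:class} and \eqref{eq:basechange} show that $H^\bullet_{C_\pm}(F,B_\pm)$ vanishes in negative degrees. The same is then true $T_1$-equivariantly. Classes of degrees $k,l\geq0$ pair to zero if $k+l$ is odd, and to a rational multiple of $\alpha^{(k+l)/2}$ otherwise. This proves \eqref{eq:integral}.
\end{proof}

\begin{Theorem}
\label{thm:basis}
Let $\sigma$ be generic, and let $\Irr_n(X_\sigma)=\{Z_1,\ldots,Z_m\}$. The $Z_i$ are Lagrangian, and their classes form both a $K$-basis of $M$ and a $\QQ$-basis of $\cL(X)$. The matrix $g_{ij}=([Z_i],[Z_j])$ is invertible. If $(g^{ij})$ is its inverse, then every invariant Lagrangian subvariety $Z$ satisfies
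\begin{align}
\label{eq:expansion}
[Z]=\sum_jc_j[Z_j]\quad\text{and}\quad e^T_o(Z)=\sum_jc_j\,e^T_o(Z_j),\qquad\text{where } c_j=\sum_i([Z],[Z_i])\,g^{ij}\in\QQ.
\end{align}
\end{Theorem}

\begin{proof}
The set $X_\sigma$ is isotropic by Lemma \ref{lem:isotropic}(3), so the $Z_i$ are Lagrangian. Apply Proposition \ref{prop:perverse} with $F=\{o\}$. It says that $H^\bullet_{X_\sigma}(X,A)$ is concentrated in degree zero. By Proposition \ref{prop:class}, $\sH^\bullet_{X_\sigma}$ is then a free $S$-module on the classes $[Z_i]$. So these classes form a $K$-basis of $M$.

The form on $M$ is non-degenerate, so $(g_{ij})$ is invertible, and the first formula in \eqref{eq:expansion} holds over $K$. The coefficients $c_j$ are rational by Theorem \ref{thm:rigidity}. The second formula follows from \eqref{eq:mult}.
\end{proof}

\section{The Hodge index theorem}

In this section we assume that $X$ is homogeneous. We write $\hbar$ for the character by which the extra $\GG_m$ scales $\omega$. This $\GG_m$ fixes $o$ and preserves each component of $X_\sigma$.

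\subsection{Some Hodge theory}
We need the following consequence of Saito's theory. For semismall maps from smooth varieties, compare \cite[Theorem 2.4.1]{dCM}.

\begin{Lemma}
\label{lem:hodge}
Let $f:Y\to Y_0$ be a projective morphism with $Y$ of pure dimension $2d$, and let $P=f^{-1}(y)$ be a fiber with $H^2(P,\IC_Y)=0$. Then every rational class $c\in H^0_P(Y,\IC_Y)$ of Hodge type $(d,d)$ satisfies $(-1)^d\deg(c\cdot c)\geq0$.
\end{Lemma}

\begin{proof}
By the decomposition theorem, $f_*\IC_Y$ is a sum of shifted intersection complexes. Let $E^j$ be the summand of its $j$-th perverse cohomology that is supported at $y$. For a summand with positive-dimensional support, the map from the costalk at $y$ to the stalk at $y$ is zero on cohomology. So the image of $H^0_P(Y,\IC_Y)\to H^0(P,\IC_Y)$ is $E^0$, and the intersection form factors through the form that self-duality induces on $E^0$.

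Now $E^2$ is a summand of $H^2(P,\IC_Y)$, so it is zero. Hence $E^0$ is primitive for a relatively ample class. By \cite[Th\'eor\`eme 5.3.1]{Saito}, the induced form polarizes the primitive part of the zeroth perverse cohomology of $f_*\IC_Y$. Thus $E^0$ is a polarized Hodge structure of weight $2d$, and the Hodge-Riemann relations give the sign $(-1)^d$ on real classes of type $(d,d)$.
\end{proof}

\subsection{The first derivative in $\hbar$}
Let $\sigma$ be generic. Consider the torus $D=\GG_m\times\GG_m$, where the first factor acts through $\sigma$ and the second is the extra $\GG_m$. Write $H^\bullet_D(\pt)=\QQ[a,\hbar]$, where $a$ is the standard character of the first factor.

The proof of Proposition \ref{prop:class} shows that each $z\in H_{2n}(X_\sigma)$ has a unique $D$-equivariant lift. Let $\langle z,z\rangle\in\QQ(a,\hbar)$ be its $D$-equivariant self-intersection number. It is homogeneous of degree zero. It has no pole along $\hbar$, because the first factor of $D$ has no fixed points other than $o$. So we can expand
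\begin{align}
\label{eq:taylor}
\langle z,z\rangle=q(z)+r(z)\frac{\hbar}{a}+O\Big(\frac{\hbar^2}{a^2}\Big)
\end{align}
with $q(z),r(z)\in\QQ$.

\begin{Proposition}
\label{prop:derivative}
Suppose $n\geq1$. Then $(-1)^{n-1}r(z)\geq0$ for all $z\in H_{2n}(X_\sigma)$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the Hamiltonian reduction.}
Let $\xi$ and $\zeta$ be the vector fields generating the two factors of $D$. The Lie derivative of $\omega$ along $\zeta$ is $\ell\omega$ for some $\ell\neq0$. By Cartan's formula, $\mu=\ell^{-1}\iota_\zeta\iota_\xi\omega$ satisfies $d\mu=\iota_\xi\omega$. Since $X$ is normal, $\mu$ extends to a $D$-equivariant map from $X$ to the line of weight $\hbar$. It vanishes at $o$, and therefore on $X_\sigma$.

Let $U$ be the complement of the repelling set of $\sigma$, and let $j:U_0\to U$ be the inclusion of $U\cap\mu^{-1}(0)$. Write $R_k$ for the space of functions on $X$ that are homogeneous of degree $k$ under $\sigma$. The first factor $\GG_m$ acts on $U$ with finite stabilizers, and its geometric quotient is $\operatorname{Proj}\bigoplus_{k\geq0}R_k$. Hence $Y=U_0/\GG_m$ is projective over $Y_0=\operatorname{Spec}R_0$. A point maps to the image of $o$ in $Y_0$ exactly when it is attracted to $o$ or repelled from $o$. So the fiber of $Y$ over this point is
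\begin{align*}
P=X_\sigma^\circ/\GG_m,\qquad\text{where }X_\sigma^\circ=X_\sigma\setminus\{o\}.
\end{align*}

At every point of $U$ the vector field $\xi=\xi_\mu$ is non-zero. So there is a function $f$ such that $\xi_f(\mu)=-\xi(f)$ is non-zero there. The flow of $\xi_f$ identifies $U$ locally along $U_0$ with the product of $U_0$ and a disc. It follows that $U_0$ is normal of pure dimension $2n-1$, and that $j^*A=\IC_{U_0}[1]$. It also follows that multiplication by the pullback $\theta$ under $\mu$ of the equivariant Thom class of the origin gives an isomorphism $j^*A[-2]\to j^!A$. Forgetting supports sends $\theta$ to $\hbar$.

\emph{Step 2: computing the derivative.}
The class $z$ is supported on $\mu^{-1}(0)$. So we can write $z|_U=\theta z_0$, where $z_0$ is a degree zero $D$-equivariant class of $j^*A[-2]$ supported on $X_\sigma^\circ$. Let $b\in H^D_2(X_\sigma^\circ)$ be the product of $z_0$ with itself, computed on $U_0$. Since $\theta^2=\hbar\theta$, the class $z\cdot z\in H^D_0(X_\sigma)$ restricts to $\hbar b$ on $X_\sigma^\circ$.

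We have $H^D_1(o)=H^D_2(o)=0$, so $b$ extends uniquely to a class $\bar b\in H^D_2(X_\sigma)$. Then $z\cdot z-\hbar\bar b$ is a rational multiple of $[o]$. Therefore $\langle z,z\rangle$ differs from $\hbar\int\bar b$ by a constant, and
\begin{align*}
\frac{r(z)}{a}=\Big(\int\bar b\Big)\Big|_{\hbar=0}.
\end{align*}
Setting $\hbar=0$ means keeping only the equivariance for the first factor. The group $H^{\GG_m}_2(X_\sigma^\circ)=H_0(P)$ is spanned by classes of orbits. An orbit with stabilizer of order $k$ has degree $1/k$ as a point of the quotient stack, and its closure has equivariant multiplicity $1/(ka)$. We conclude that $r(z)$ is the degree of $b$ on the quotient stack.

\emph{Step 3: the sign.}
Locally, $Y$ is the quotient by a finite group of a slice to an orbit in $U_0$. So the $\GG_m$-equivariant pushforward of $j^*A[-2]$ to $Y$ is $\IC_Y$. Thus $z_0$ gives a class $c\in H^0_P(Y,\IC_Y)$. On each connected component of $Y$, the degrees of $b$ and $c\cdot c$ agree up to a positive factor, the order of the generic stabilizer.

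Let $\Sigma$ be a leaf. Along the image of $\Sigma\cap U_0$, the stalks of $\IC_Y$ lie in degrees $\leq2-\dim\Sigma$, with strict inequality if $\Sigma\neq X_\reg$. The fiber $P$ meets this image in dimension at most $\frac12\dim\Sigma-1$. As in Proposition \ref{prop:class}, it follows that $H^k(P,\IC_Y)=0$ for $k>0$ and that $H^0_P(Y,\IC_Y)$ embeds in $H_{2n-2}(P)$. The latter space is spanned by algebraic cycles, so $c$ has type $(n-1,n-1)$. Now apply Lemma \ref{lem:hodge} with $d=n-1$.
\end{proof}

\subsection{Adding a vector space}

\begin{Theorem}
\label{thm:index}
If $X$ is homogeneous, then the form $(-1)^n(\cdot,\cdot)$ on $\cL(X)$ is positive definite.
\end{Theorem}

\begin{proof}
Choose a product $u$ of non-zero characters such that $uH^T_\bullet(X)\subseteq S\cdot[o]$, and choose a generic $\sigma$ on which $u$ does not vanish. Then $\int$ commutes with restriction from $T$ to $\sigma$. By Theorem \ref{thm:basis} we have $\cL(X)=H_{2n}(X_\sigma)$, and by Theorem \ref{thm:rigidity} the constant term in \eqref{eq:taylor} is $q(z)=(z,z)$.

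Let $N\geq1$, and consider $X\times\CC^N\times\CC^N$, where $D$ acts on the last two factors with weights $a$ and $\hbar-a$. With the standard symplectic form on $\CC^N\times\CC^N$, this variety satisfies our hypotheses for the first factor of $D$. Its dimension is $2(n+N)$, and its attracting set is $X_\sigma\times\CC^N\times\{0\}$. For $z_N=z\times[\CC^N\times\{0\}]$, the K\"unneth formula gives
\begin{align*}
\langle z_N,z_N\rangle=\langle z,z\rangle\Big(\frac{\hbar-a}{a}\Big)^N.
\end{align*}
Hence $r(z_N)=(-1)^N\big(r(z)-N(z,z)\big)$. By Proposition \ref{prop:derivative},
\begin{align*}
0\leq(-1)^{n+N-1}r(z_N)=(-1)^{n-1}r(z)+N(-1)^n(z,z).
\end{align*}
Letting $N\to\infty$ shows that $(-1)^n(z,z)\geq0$. The form is non-degenerate by Theorem \ref{thm:basis}, so it is definite.
\end{proof}

\begin{Corollary}
Suppose that $X$ is homogeneous, and let $z_1,\ldots,z_m$ be an orthonormal basis of $\mathbb R\otimes\cL(X)$ for $(-1)^n(\cdot,\cdot)$. Then
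\begin{align*}
(-1)^ne^T_o(X)=\sum_ie^T_o(z_i)^2.
\end{align*}
Every invariant Lagrangian subvariety $Z$ satisfies $e^T_o(Z)^2\leq([Z],[Z])\,e^T_o(X)$ at every real cocharacter where both sides are defined.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:basis} and \eqref{eq:mult}, we have $1=(-1)^n\sum_ie^T_o(z_i)z_i$. Pairing with $1$ gives the formula. The inequality is then the Cauchy-Schwarz inequality.
\end{proof}

\section{Weyl group actions, orbital varieties, and Mirkovi\'c-Vilonen cycles}

\subsection{The general construction}
Let $G$ be a connected reductive group that acts on $X$ and preserves $\omega$. Suppose that $T$ is a maximal torus of $G$, and let $W=N_G(T)/T$.

\begin{Theorem}
\label{thm:weyl}
For each generic $\sigma$, the rule $w[Z]=[wZ]$ defines an action of $W$ on $H_{2n}(X_\sigma)=\cL(X)$ that preserves the intersection form. The map $e^T_o:H_{2n}(X_\sigma)\to K$ is $W$-equivariant. In the notation of Theorem \ref{thm:basis},
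\begin{align*}
w[Z_k]=\sum_{i,j}([wZ_k],[Z_i])\,g^{ij}\,[Z_j].
\end{align*}
\end{Theorem}

\begin{proof}
The group $N_G(T)$ acts on $M$, semilinearly over its action on $K$. It fixes $1$ and is compatible with the intersection form. It sends $[Z]$ to the class of the translate of $Z$, because these classes are canonical. So it preserves $\cL(X)$, on which $T$ acts trivially. The claims now follow from Theorems \ref{thm:rigidity} and \ref{thm:basis} and from \eqref{eq:mult}.
\end{proof}

\subsection{Orbital varieties}
Let $\OO$ be a nilpotent orbit for a semisimple group $G$, and let $X$ be the normalization of $\overline\OO$. It is a cone with symplectic singularities \cite{Beauville}, and its vertex is its only $T$-fixed point. Let $\mathfrak u$ be the sum of the positive root spaces. For regular dominant $\sigma$, the set $X_\sigma$ is the preimage of $\overline\OO\cap\mathfrak u$. Every nilpotent orbit meets $\mathfrak u$ in pure half dimension, so $\Irr_n(X_\sigma)$ is in bijection with the set of orbital varieties of $\OO$. Normalization does not change their equivariant multiplicities.

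By \cite{Joseph,Hotta}, these multiplicities are linearly independent, and they span the Springer representation attached to $\OO$, twisted by the sign character. Combining this with Theorem \ref{thm:basis} gives the following.

\begin{Corollary}
Let $Z\subseteq\overline\OO$ be the closure of any $T$-invariant Lagrangian subvariety of $\OO$. Then $e^T_0(Z)\prod_{\alpha>0}\alpha$ is a polynomial, and it lies in the span of the Joseph polynomials of $\OO$. This polynomial determines the intersection numbers of $Z$ with all other $T$-invariant Lagrangians.
\end{Corollary}

\subsection{Mirkovi\'c-Vilonen cycles}
Let $G$ be semisimple with affine Grassmannian $\Gr$, and let $\lambda$ be a dominant coweight in the coroot lattice. Let $\Gr_0$ be the big cell, that is, the $G[t^{-1}]$-orbit of the base point $o$. Set
\begin{align*}
X=\overline{\Gr^\lambda}\cap\Gr_0.
\end{align*}
This is an affine open subset of $\overline{\Gr^\lambda}$, and it has symplectic singularities \cite[Theorem 2.7]{KWWY}. The group $G$ preserves the symplectic form, loop rotation scales it, and $X^T=\{o\}$. For regular dominant $\sigma$ we have $X_\sigma=\overline{\Gr^\lambda}\cap S_0$, where $S_0$ is the semi-infinite orbit through $o$. Its components are the weight zero MV cycles.

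Let $V(\lambda)$ be the irreducible representation of the dual group $G^\vee$ with highest weight $\lambda$. We use two facts about Geometric Satake. First, $V(\lambda)_0=H^0_c(X_\sigma,A)$ \cite{MV}, so that
\begin{align}
\label{eq:satake}
V(\lambda)_0^*=H^0_{X_\sigma}(X,A)=\cL(X).
\end{align}
Second, let $L$ be the centralizer of a dominant cocharacter $\tau$. On the neutral component of $\Gr_L$, the functor $(p_+)_!i_+^*$ corresponds to restricting to $L^\vee$ and taking invariants of its center, compatibly with the description of weight spaces \cite[\S 15]{BR}.

\begin{Theorem}
\label{thm:satake}
Under \eqref{eq:satake}, the action of $W$ on the dual of the zero weight space $V(\lambda)_0$ is given by $w[Z]=[wZ]$.
\end{Theorem}

\begin{proof}
It suffices to consider the reflection $s$ in a simple root $\alpha$. Choose a dominant $\tau$ whose centralizer $L$ has roots $\pm\alpha$. The fixed locus $F=X^\tau$ is contracted to $o$ by loop rotation, so it lies in the big cell of $\Gr_L$. Let $X_k$ be the intersection of this big cell with $\overline{\Gr_L^{k\alpha^\vee}}$. The second fact above gives
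\begin{align}
\label{eq:levi}
B_+=\bigoplus_{k\geq0}U_k\otimes\IC_{X_k},
\end{align}
where $U_k$ is dual to the multiplicity space in $V(\lambda)$ of the $L^\vee$-module with highest weight $k\alpha^\vee$. Since $L$ is connected, \eqref{eq:levi} holds $L$-equivariantly, with trivial action on $U_k$.

The attracting set of $o$ in $X_k$ is an affine space of dimension $k$ on which $T$ has weight $\alpha$. Let $z_k$ be its class. The set $X_\sigma$ is the preimage under $p_+$ of the attracting set of $o$ in $F$. So \eqref{eq:basechange} gives
\begin{align*}
H^0_{X_\sigma}(X,A)=\bigoplus_kU_k\otimes z_k.
\end{align*}
On the zero weight space of the $(2k+1)$-dimensional irreducible $\mathfrak{sl}_2$-module, the reflection acts by $(-1)^k$. So the Geometric Satake action of $s$ on $U_k\otimes z_k$ is by $(-1)^k$.

Now we compute the action by translation. By Theorem \ref{thm:basis} for $X_k$, the class $z_k$ spans $\cL(X_k)$. So its translate by $s$ is a rational multiple of $z_k$ in the localized equivariant intersection cohomology of $X_k$. Since $e^T_o(z_k)=\alpha^{-k}$, that multiple is $(-1)^k$. The isomorphism
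\begin{align*}
K\otimes_SH^\bullet_T(F,B_+)=K\otimes_S\sH^\bullet_{X^+}\to M
\end{align*}
commutes with $N_L(T)$. By \eqref{eq:levi}, translation by $s$ therefore also acts on $U_k\otimes z_k$ by $(-1)^k$.
\end{proof}

Theorems \ref{thm:weyl} and \ref{thm:satake} together show that $[Z]\mapsto e^T_o(Z)$ is $W$-equivariant on the span of the weight zero MV cycles. This recovers the conjecture of \cite{Muthiah}, first proved in \cite{BKK}.

\begin{Remark}
Theorems \ref{thm:basis} and \ref{thm:index} also apply to the slices of \cite{KWWY} for any dominant $\mu\leq\lambda$. Every invariant Lagrangian in such a slice therefore defines a vector in $V(\lambda)_\mu^*$, whose expansion in MV cycles is given by \eqref{eq:expansion}. More generally, Coulomb branches have symplectic singularities \cite{Bellamy}. So Theorems \ref{thm:basis} and \ref{thm:weyl} apply to them whenever the torus fixed point is unique, as in affine type A \cite[\S 7.8]{NT}. In that setting they require no form of Geometric Satake.
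\end{Remark}

\end{document}
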